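\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\SD}{\mathcal{SD}}

\title{Symmetric differences of intersecting families:\\ the Frankl--Kiselev--Kupavskii conjecture\\ with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl, Kiselev and Kupavskii conjectured that, for $n>10k$, an intersecting family of $k$-subsets of $[n]$ has at most $\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell}$ distinct symmetric differences. This was known for $n\ge 100k\ln k$ and $k\ge 50$. We prove the conjecture for every $k$, in the larger range $n\ge(3+\sqrt5)(k-1)+1$, and show that only stars attain the bound. The constant $3+\sqrt5=5.236\ldots$ is best possible: for large $k$ the bound fails whenever $2k\le n\le(3+\sqrt5)k-2\sqrt{k\ln k}$.
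\end{abstract}

\section{Introduction}

A family $\F\subseteq\binom{[n]}k$ is \emph{intersecting} if any two of its members meet. It is a \emph{star} if it is contained in a \emph{full star} $\St_x=\{F\in\binom{[n]}k:x\in F\}$. Put
\[
\SD(\F)=\{F\triangle G:F,G\in\F\},\qquad \Sigma(n,k)=\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell}.
\]
For $n\ge2k$, the family $\SD(\St_x)$ consists of all subsets of $[n]\setminus\{x\}$ of even size at most $2k-2$. Hence $|\SD(\St_x)|=\Sigma(n,k)$.

\paragraph{Previous results.}
Frankl, Kiselev and Kupavskii \cite{FKK} conjectured that $|\SD(\F)|\le\Sigma(n,k)$ for every intersecting $\F\subseteq\binom{[n]}k$ with $n>10k$. They remarked that this can be shown for $n>3k^2$. The best previous result that we know of is due to Feng, Huang, Wang and Wu \cite{FHWW}. They proved the inequality for $n\ge100k\ln k$ and $k\ge50$, with equality only for stars.

\paragraph{New results.}
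We prove the conjecture in full and find the best constant that can replace $10$. For $k\ge2$, let $\F^{\uparrow}$ be the family of all $(2k-2)$-subsets of $[n]$ that contain a member of $\F$.

\begin{theorem}\label{main}
Let $k\ge2$ and $n\ge(3+\sqrt5)(k-1)+1$. Every intersecting family $\F\subseteq\binom{[n]}k$ satisfies
\[
|\SD(\F)|\le\sum_{\ell=0}^{k-1}\binom{n-1}{2\ell},
\]
with equality if and only if $\F\subseteq\St_x$ and $\SD(\F)=\SD(\St_x)$ for some $x$. Moreover, if $\F$ is not a star and $\rho=\frac{2k-2}{n-2k+2}$, then
\begin{equation}\label{stab}
|\SD(\F)|\le\Sigma(n,k)-\left(\frac1\rho-\frac1{1-\rho^2}\right)\left(\binom{n-1}{2k-3}-|\F^\uparrow|\right),
\end{equation}
and both factors in the last term are positive.
\end{theorem}

The conjecture is trivial for $k=1$, so Theorem~\ref{main} settles it for all $k$.

\begin{theorem}\label{sharp}
If $k$ is sufficiently large and $2k\le n\le(3+\sqrt5)k-2\sqrt{k\ln k}$, then there is an intersecting family $\A\subseteq\binom{[n]}k$ with $|\SD(\A)|>\Sigma(n,k)$.
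\end{theorem}

Let $n_0(k)$ be the least integer such that the bound $\Sigma(n,k)$ holds for all $n\ge n_0(k)$. The two theorems give
\[
n_0(k)=(3+\sqrt5)k-O(\sqrt{k\ln k}).
\]
We do not determine the exact position of $n_0(k)$ in this window.

\paragraph{Method.}
A symmetric difference of the largest size, $2k-2$, comes from two sets that share a single point, which we call its \emph{centre}. Differences with distinct centres intersect. A similar splitting into cross-intersecting classes is used in \cite{FKK,FHWW}, together with a concentration inequality. We replace concentration by an eigenvalue argument.

Exchanging a point of a difference for its centre produces an auxiliary family $\M$. A weighted form of Hoffman's ratio bound shows that the number of differences of size $2k-2$ exceeds $\binom{n-1}{2k-3}$ by at most a weighted count of $\M$ (Lemma~\ref{top}). On the other hand, members of $\M$ force smaller sets to be missing from $\SD(\F)$ (Lemma~\ref{low}). Adding the two estimates gives \eqref{stab}.

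We use two classical facts, both for $n>2r$.
\begin{itemize}
\item An intersecting family in $\binom{[n]}r$ that is not a star has fewer than $\binom{n-1}{r-1}$ members \cite{EKR,HM}.
\item The Kneser graph on $\binom{[n]}r$, in which disjoint sets are adjacent, has degree $\binom{n-r}r$ and least eigenvalue $-\binom{n-r-1}{r-1}$ \cite{Lov}.
\end{itemize}

\section{Notation and two inequalities}\label{prelim}

In Sections~\ref{prelim} and~\ref{proof} we assume that $k\ge2$ and $n\ge(3+\sqrt5)(k-1)+1$. Let $\sigma=(\sqrt5-1)/2$, so that
\[
\sigma+\sigma^2=1,\qquad \sigma^{-1}=1+\sigma,\qquad \sigma^{-2}=2+\sigma=\frac{3+\sqrt5}2.
\]
Put
\[
r=2k-2,\qquad m=n-r,\qquad \rho=\frac rm,\qquad B=\binom{n-1}{r-1}=\rho\binom{n-1}r.
\]
The assumption on $n$ says exactly that $r/(m-1)\le\sigma$. In particular,
\[
n>2r,\qquad \rho<\sigma,\qquad \rho+\rho^2<1.
\]
We write $S+x$ for $S\cup\{x\}$, and $\partial D$ for the family of $(r-1)$-subsets of an $r$-set $D$.

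\subsection{A weighted ratio bound}

For a real function $u$ on $\binom{[n]}r$, let
\[
Ku(X)=\binom mr^{-1}\sum_{Y:\,Y\cap X=\emptyset}u(Y).
\]
The operator $K$ is symmetric for the standard inner product, fixes the constants, and has least eigenvalue $-\rho$. The next lemma combines the Hoffman--Lov\'asz argument \cite{Lov} with vertex weights in the style of the Caro--Wei bound.

\begin{lemma}\label{ratio}
Let $u:\binom{[n]}r\to[0,\infty)$. Define
\[
f(X)=\frac{\rho\,u(X)}{\rho\,u(X)+Ku(X)}\quad\text{if }u(X)>0,\qquad f(X)=0\quad\text{otherwise}.
\]
Then $\sum_Xf(X)\le B$.
\end{lemma}

\begin{proof}
For $X,Y$ in the support of $u$ we have
\[
2f(X)f(Y)\le f(X)^2\frac{u(Y)}{u(X)}+f(Y)^2\frac{u(X)}{u(Y)}.
\]
Summing over disjoint pairs gives
\[
\langle f,(K+\rho I)f\rangle\le\sum_{X:\,u(X)>0}f(X)^2\left(\frac{Ku(X)}{u(X)}+\rho\right)=\rho\sum_Xf(X).
\]
Let $q=r/n$, so that $q(1+\rho)=\rho$ and $q\binom nr=B$. Since $K+\rho I$ is positive semidefinite,
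\begin{align*}
0\le\langle f-q,(K+\rho I)(f-q)\rangle
&=\langle f,(K+\rho I)f\rangle-2\rho\sum_Xf(X)+\rho B\\
&\le\rho B-\rho\sum_Xf(X).\qedhere
\end{align*}
\end{proof}

\subsection{A hypergeometric estimate}

For $1\le j\le k-1$ and $d\ge1$, define
\[
w_j=\frac1B\binom{n-1}{r+1-2j}=\prod_{h=1}^{2j-2}\frac{r-h}{m+h},\qquad s_d=\sum_{j=d}^{k-1}w_j.
\]
Thus $s_d=0$ for $d\ge k$. Since $w_1=1$ and $w_{j+1}\le\rho^2w_j$, we have
\begin{equation}\label{s2}
s_2\le\frac{\rho^2}{1-\rho^2}<\rho.
\end{equation}
Now set
\[
\alpha_0=\alpha_1=\frac1\rho,\qquad \alpha_2=\rho,\qquad \alpha_d=s_d\ \ (d\ge3),\qquad\text{and}\qquad p_d=\frac{1+\rho}{1+\alpha_d}-\rho.
\]
By \eqref{s2}, the sequence $(\alpha_d)$ is nonincreasing. Hence $(p_d)$ is nondecreasing, with $p_0=p_1=0$, $p_2=1-\rho$ and $p_d\le1$ for all $d$. Also
\begin{equation}\label{step}
\rho(\rho+p_{d+1})\le\rho+p_d\qquad(d\ge0).
\end{equation}
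Indeed, for $d\le1$ the left side is at most $\rho$. For $d\ge2$ it is at most $\rho(\rho+1)<1\le\rho+p_d$.

For $0\le d\le L$ and $L\ge r$, let $P(L,d)$ be the probability that a uniformly random $r$-subset of an $L$-set contains at least two points of a fixed $d$-subset.

\begin{lemma}\label{hyper}
For $0\le d\le k$ we have $P(m,d)\le P(m-1,d)\le p_d$.
\end{lemma}

\begin{proof}
Note that $k\le r<m-1$. In an $m$-set, fix a point $v$ outside the $d$-subset. If the random $r$-set contains $v$, replace $v$ by a uniformly random point outside the $r$-set. The result is a uniform $r$-subset of the other $m-1$ points, and its intersection with the $d$-subset has not decreased. This proves the first inequality.

Put $L=m-1$ and $a=r/L\le\sigma$. For $d\le1$ we have $P(L,d)=0$. For $d=2$,
\[
P(L,2)\le a^2\le\sigma^2=1-\sigma\le p_2.
\]
If $d=k\ge3$, then $p_d=1$. It remains to prove that
\begin{equation}\label{goal}
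1-P(L,d)\ge1-p_d=\frac{(1+\rho)s_d}{1+s_d}\qquad(3\le d\le k-1).
\end{equation}
Let
\[
\Pi=\prod_{h=0}^{d-2}\left(1-\frac{2h}r\right)\in(0,1],\qquad c=\sigma^{2d-3}.
\]

We first bound the left side of \eqref{goal}. We have
\[
1-P(L,d)=\frac{\binom{L-d+1}r+(d-1)\binom{L-d}{r-1}}{\binom Lr}
=\left(1+\frac{(d-1)r}{L-d+1}\right)\prod_{h=0}^{d-2}\frac{L-r-h}{L-h}.
\]
Since $L-r\ge\sigma r>r/2$, each factor of the product satisfies
\[
\frac{L-r-h}{L-h}\ge(1-a)\left(1-\frac h{L-r}\right)\ge(1-a)\left(1-\frac{2h}r\right).
\]
The function $a\mapsto(1+(d-1)a)(1-a)^{d-1}$ is decreasing on $[0,1]$, and $1-\sigma=\sigma^2$. Therefore
\begin{equation}\label{left}
1-P(L,d)\ge\bigl(1+(d-1)\sigma\bigr)\,\sigma c\,\Pi.
\end{equation}

For the right side, grouping the factors of $w_d$ in consecutive pairs gives $w_d\le\sigma^{2d-2}\Pi^2$. Hence $s_d\le w_d/(1-\sigma^2)\le c\,\Pi^2$. As $1+\rho\le1/\sigma$, we obtain
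\begin{equation}\label{right}
\frac{(1+\rho)s_d}{1+s_d}\le\frac{c\,\Pi^2}{\sigma(1+c\,\Pi^2)}\le\frac{c\,\Pi}{\sigma(1+c)}.
\end{equation}
The last step is equivalent to $(1-\Pi)(1-c\,\Pi)\ge0$.

By \eqref{left} and \eqref{right}, it suffices to check that
\[
(1+c)\bigl(1+(d-1)\sigma\bigr)\ge\sigma^{-2}=2+\sigma.
\]
For $d\ge4$ this follows from $1+3\sigma>2+\sigma$. For $d=3$ we have $1+c=2\sigma$, and the left side equals $4-2\sigma>2+\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

If $\F\subseteq\St_x$, then $\SD(\F)\subseteq\SD(\St_x)$ and there is nothing more to prove. From now on, $\F$ is intersecting and is not a star.

\subsection{Centres and the auxiliary family}

Let $\T=\SD(\F)\cap\binom{[n]}r$. For each $D\in\T$, fix a representation $D=F_1\triangle F_2$ with $F_1,F_2\in\F$. Then $F_1\cap F_2$ is a single point $x\notin D$, the \emph{centre} of $D$, and $F_1\cup F_2=D+x$. Let $\T_x$ be the family of members of $\T$ with centre $x$. These families partition $\T$.

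A member of $\F$ that avoids $x$ must meet both of the disjoint sets $F_1\setminus\{x\}$ and $F_2\setminus\{x\}$. Thus
\begin{equation}\label{two}
|D\cap G|\ge2\qquad\text{whenever }D\in\T_x,\ G\in\F,\ x\notin G.
\end{equation}

For $S\subseteq[n]\setminus\{x\}$, define
\[
d_x(S)=\min\{|G\setminus S|:G\in\F,\ x\notin G\}.
\]
Since $\F$ is not a star, this is a well-defined integer between $0$ and $k$. Deleting a point of $S$ increases $d_x(S)$ by $0$ or $1$. Put
\[
\M_x=\{S+x:\ S\in\partial D\text{ for some }D\in\T_x,\ \ d_x(S)\ge2\},\qquad \M=\bigcup_x\M_x.
\]
Members of $\M_x$ contain $x$, and members of $\T_x$ do not.

\begin{lemma}\label{struct}
If $x\ne y$, then the families $\T_x\cup\M_x$ and $\T_y\cup\M_y$ have no common member, and every member of one meets every member of the other. Moreover, $\M\subseteq\F^\uparrow$.
\end{lemma}

\begin{proof}
Every member of $\T_x\cup\M_x$ is obtained by deleting one point from $D+x$ for some $D\in\T_x$, and likewise for $y$. Let $D'=G_1\triangle G_2\in\T_y$, where $G_1,G_2\in\F$ and $G_1\cap G_2=\{y\}$. As $x\ne y$, we may assume that $x\notin G_1$.

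We claim that $|(D+x)\cap(D'+y)|\ge3$ for every $D\in\T_x$. By \eqref{two}, $|D\cap G_1|\ge2$. If $x\in G_2$, then $x$ is a third common point. Otherwise $|D\cap G_2|\ge2$ as well, and the claim follows from $|G_1\cap G_2|=1$. So the sets $D+x$ and $D'+y$ still meet after one point is deleted from each. This proves the intersection statement.

Suppose that $H=S+x\in\M_x$ is contained in $D'+y$. Since $G_1\subseteq D'+y$ and $x\notin G_1$, we get $|G_1\setminus S|=|G_1\setminus H|\le1$. This contradicts $d_x(S)\ge2$. Hence $\M_x$ shares no member with $\T_y\cup\M_y$. The same holds with $x$ and $y$ exchanged, and $\T_x\cap\T_y=\emptyset$ by definition.

Finally, a member of $\M_x$ is obtained from a union $F_1\cup F_2$ with $F_1\cap F_2=\{x\}$ by deleting a point other than $x$. It therefore contains $F_1$ or $F_2$.
\end{proof}

In particular, each $H\in\M$ lies in exactly one $\M_x$. We write $d(H)=d_x(H\setminus\{x\})$ for this $x$, so that $2\le d(H)\le k$.

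\subsection{Differences of size less than $2k-2$}

\begin{lemma}\label{low}
We have
\[
|\SD(\F)|-|\T|\le\Sigma(n,k)-\frac B\rho+s_2B-\sum_{H\in\M}\bigl(s_2-s_{d(H)}\bigr).
\]
\end{lemma}

\begin{proof}
Every member of $\SD(\F)\setminus\T$ has even size less than $r$. By Pascal's rule, the number of subsets of $[n]$ of even size less than $r$ is
\[
\sum_{j=2}^k\binom{n-1}{2k-2j}+\sum_{j=2}^{k-1}\binom{n-1}{2k-2j-1}=\Sigma(n,k)-\frac B\rho+s_2B.
\]
We now count such subsets that are missing from $\SD(\F)$.

Fix $2\le j\le k-1$ and put $z=2k-2j$. Let $H=S+x\in\M_x$ with $d(H)>j$, and let $Z$ be a $z$-set with $x\in Z\subseteq H$. We claim that $Z\notin\SD(\F)$. Otherwise $Z=F\triangle G$ with $F,G\in\F$ and $x\in F\setminus G$, and then
\[
d_x(S)\le|G\setminus S|=|G\setminus H|\le|G\setminus Z|=|F\cap G|=j,
\]
a contradiction.

Each such $H$ gives $\binom{r-1}{z-1}$ sets $Z$, and each $z$-set lies in $\binom{n-z}{r-z}$ sets of size $r$. Also
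\[
\binom{r-1}{z-1}\Big/\binom{n-z}{r-z}=\binom{n-1}{z-1}\Big/\binom{n-1}{r-1}=w_j.
\]
So at least $w_j\,|\{H\in\M:d(H)>j\}|$ sets of size $z$ are missing from $\SD(\F)$. The sum of these numbers over $j$ is $\sum_{H\in\M}(s_2-s_{d(H)})$.
\end{proof}

\subsection{Differences of size $2k-2$}

\begin{lemma}\label{top}
We have
\[
|\T|\le B+\sum_{H\in\M}\left(\frac1\rho-1-s_{d(H)}\right).
\]
\end{lemma}

\begin{proof}
Define $u$ on $\binom{[n]}r$ as follows. Put $u=1$ on $\T$, put $u=0$ outside $\T\cup\M$, and put
\[
u(S+x)=\frac{|\{D\in\T_x:S\subset D\}|}{m}\qquad\text{for }S+x\in\M_x.
\]
This is well defined by Lemma~\ref{struct}. There are $m$ points outside $S+x$, so $0<u\le1$ on $\M$. Let $f$ be the function associated with $u$ in Lemma~\ref{ratio}. We bound $f$ from below, first on $\M$ and then on $\T$.

For $X\subseteq[n]\setminus\{x\}$, let
\[
\pi_x(X)=\binom mr^{-1}|\{D'\in\T_x:D'\cap X=\emptyset\}|.
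\]
Choose $G$ attaining $d_x(X)$. Each set $D'$ counted here lies in $[n]\setminus(X+x)$, and by \eqref{two} it contains at least two points of $G\setminus X$. The set $[n]\setminus(X+x)$ has $m$ points if $|X|=r-1$, and $m-1$ points if $|X|=r$. Since $\binom{m-1}r=(1-\rho)\binom mr$, Lemma~\ref{hyper} gives
\begin{equation}\label{pi}
\pi_x(S)\le p_{d_x(S)}\quad(|S|=r-1),\qquad
\pi_x(D)\le(1-\rho)\,p_{d_x(D)}\quad(|D|=r).
\end{equation}

\medskip\noindent\emph{Step 1: members of $\M$.}
Let $H=S+x\in\M_x$. By Lemma~\ref{struct}, every set in the support of $u$ that is disjoint from $H$ lies in $\T_x\cup\M_x$. Such a set avoids $x$, so it lies in $\T_x$. Thus $Ku(H)=\pi_x(S)\le p_{d(H)}$. As $u(H)\le1$, we obtain
\begin{equation}\label{fH}
f(H)\ge\frac{\rho\,u(H)}{\rho+p_{d(H)}}.
\end{equation}

\medskip\noindent\emph{Step 2: members of $\T$.}
Let $D\in\T_x$. Again, only members of $\T_x\cup\M_x$ contribute to $Ku(D)$. The contribution of $\T_x$ is $\pi_x(D)$. By the definition of $u$, the contribution of $\M_x$ is at most
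\[
\frac1{m\binom mr}\sum_{D'\in\T_x}|\{S'\in\partial D':S'\cap D=\emptyset\}|.
\]
The summand equals $r$, $1$ or $0$ according as $|D\cap D'|$ is $0$, $1$ or at least $2$. It is therefore symmetric in $D$ and $D'$, so it equals $|\{S\in\partial D:S\cap D'=\emptyset\}|$. Since $1/m=\rho/r$, it follows that
\begin{equation}\label{KD}
Ku(D)\le\pi_x(D)+\frac\rho r\sum_{S\in\partial D}\pi_x(S).
\end{equation}

Put $d=d_x(D)$ and $\delta=p_{d+1}-p_d\ge0$. Each $S\in\partial D$ has $d_x(S)\in\{d,d+1\}$. Let $\theta$ be the proportion of these sets with $d_x(S)=d+1$. By \eqref{pi} and \eqref{KD},
\[
Ku(D)\le(1-\rho)p_d+\rho(p_d+\theta\delta)=p_d+\rho\theta\delta.
\]
The function $g(p)=p/(\rho+p)$ is increasing and concave on $[0,\infty)$, and $1-f(D)=g(Ku(D))$. Using the tangent line at $p_d$ and then \eqref{step}, we get
\begin{align*}
1-f(D)&\le g(p_d)+\frac{\rho^2\theta\delta}{(\rho+p_d)^2}
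\le g(p_d)+\frac{\rho\,\theta\delta}{(\rho+p_d)(\rho+p_{d+1})}\\
&=(1-\theta)g(p_d)+\theta g(p_{d+1})
=\frac1r\sum_{S\in\partial D}g\bigl(p_{d_x(S)}\bigr).
\end{align*}
Now sum over all $x$ and all $D\in\T_x$. Terms with $d_x(S)\le1$ vanish, because $p_0=p_1=0$. Every other term corresponds to a set $H=S+x\in\M_x$, and each such $H$ occurs exactly $m\,u(H)$ times. Hence
\begin{equation}\label{fD}
|\T|-\sum_{D\in\T}f(D)\le\frac1\rho\sum_{H\in\M}u(H)\,\frac{p_{d(H)}}{\rho+p_{d(H)}}.
\end{equation}

\medskip\noindent\emph{Step 3: the ratio bound.}
Lemma~\ref{ratio} gives $\sum_{D\in\T}f(D)\le B-\sum_{H\in\M}f(H)$. Together with \eqref{fH} and \eqref{fD}, this yields
\[
|\T|\le B+\sum_{H\in\M}u(H)\,\frac{p_{d(H)}/\rho-\rho}{\rho+p_{d(H)}}.
\]
By the definition of $p_d$,
\[
\frac{p_d/\rho-\rho}{\rho+p_d}=\frac1\rho-\frac{1+\rho}{\rho+p_d}=\frac1\rho-1-\alpha_d.
\]
For $d\ge2$ we have $s_d\le\alpha_d\le\rho<1/\rho-1$. So the last expression is positive and is at most $1/\rho-1-s_d$. The lemma follows because $u(H)\le1$.
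\end{proof}

\subsection{Completing the proof}

Add the inequalities of Lemmas~\ref{low} and~\ref{top}. The terms $s_{d(H)}$ cancel, leaving
\[
|\SD(\F)|\le\Sigma(n,k)-\left(\frac1\rho-1-s_2\right)\bigl(B-|\M|\bigr).
\]
By \eqref{s2} and $\rho+\rho^2<1$,
\[
\frac1\rho-1-s_2\ge\frac1\rho-\frac1{1-\rho^2}>0.
\]
The family $\F^\uparrow\subseteq\binom{[n]}r$ is intersecting. It is not a star, since for every $x$ some member of $\F$ avoids $x$ and extends to an $r$-set avoiding $x$. Hence $|\F^\uparrow|<B$. By Lemma~\ref{struct},
\[
B-|\M|\ge B-|\F^\uparrow|>0.
\]
This proves \eqref{stab}, with both factors positive. In particular $|\SD(\F)|<\Sigma(n,k)$ whenever $\F$ is not a star, and Theorem~\ref{main} follows. \qed

\section{Proof of Theorem~\ref{sharp}}

Keep $r=2k-2$ and $\sigma=(\sqrt5-1)/2$, and put
\[
N=n-1,\qquad \Delta=2\sqrt{k\ln k}-5,\qquad t=\lfloor\sigma\Delta\rfloor.
\]
The assumption on $n$ gives $N\le\sigma^{-2}r-\Delta$. For large $k$ we have $1\le t\le k-2$. Let $T=\{2,\dots,t+2\}$, so that $|T|=t+1$, and let
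\[
\A=\left\{F\in\binom{[n]}k:1\in F,\ F\cap T\ne\emptyset\right\}\cup\left\{F\in\binom{[n]}k:T\subseteq F\right\}.
\]
This family is intersecting. Families of this form go back to Hilton and Milner and to Frankl. The cases $|T|=3$ and $|T|=k$ are used in \cite{FKK} as counterexamples for the set-difference problem. Here we use an intermediate size of $T$. We compare $\SD(\A)$ with $\SD(\St_1)$.

\paragraph{Sets lost.}
Let $Z\subseteq[n]\setminus\{1\}$ have size $2k-2j$, where $1\le j\le k$. To write $Z$ as a symmetric difference, split it into two equal halves and add to both a common $j$-set that contains $1$ and is disjoint from $Z$. There is room for this because $n\ge2k$.

If $|Z\cap T|\ge2$, we can make both halves meet $T$. If $|Z\cap T|\le1$ and $j\ge2$, we can put a point of $T\setminus Z$ into the common part. In both cases $Z\in\SD(\A)$. Every remaining $Z$ has size $r$ and avoids some $t$-subset of $T$. Thus
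\begin{equation}\label{lost}
|\SD(\St_1)\setminus\SD(\A)|\le(t+1)\binom{N-t}r.
\end{equation}

\paragraph{Sets gained.}
Let $Y\subseteq[n]\setminus\{1\}$ have size $r-t$, and suppose that $J=Y\cap T$ is nonempty. Partition $Y\setminus T$ into a set $U$ of size $k-t-1$ and a set $W$ of size $k-1-|J|$. Both $T\cup U$ and $\{1\}\cup J\cup W$ belong to $\A$, and their symmetric difference is $\{1\}\cup(Y\triangle T)$. These differences contain $1$, and they are distinct for distinct $Y$.

The proportion of $(r-t)$-sets $Y$ that miss $T$ is at most $\bigl(1-\frac{r-t}N\bigr)^{t+1}$. This tends to $0$, since $r-t\ge k$, $N\le6k$ and $t\to\infty$. So for large $k$,
\begin{equation}\label{gained}
|\SD(\A)\setminus\SD(\St_1)|\ge\frac12\binom N{r-t}.
\end{equation}

\paragraph{Comparison.}
If $N<r+t$, the right side of \eqref{lost} is zero and we are done. Otherwise let
\[
R=\frac{\binom{N-t}r}{\binom N{r-t}}=\prod_{i=0}^{t-1}\frac{(N-r-i)(N-r+1+i)}{(N-i)(r-i)}.
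\]
Each factor is increasing in the real variable $N\ge r+t$. So we may bound $R$ by substituting $N=\sigma^{-2}r-\Delta$, for which $N-r=\sigma^{-1}r-\Delta$. The $i$th factor becomes
\[
\frac{\bigl(1-\sigma(\Delta+i)/r\bigr)\bigl(1-\sigma(\Delta-1-i)/r\bigr)}{\bigl(1-\sigma^2(\Delta+i)/r\bigr)\bigl(1-i/r\bigr)}.
\]
Since $2\sigma-\sigma^2=\sigma(1+\sigma^2)$, its logarithm is
\[
\frac{(1+\sigma^2)(i-\sigma\Delta)}r+O\left(\frac{\ln k}k\right),
\]
uniformly for $0\le i<t$. Summing over $i$ gives
\[
\ln R\le-\frac{\sigma^2(1+\sigma^2)\Delta^2}{2r}+o(1)=-(5-2\sqrt5)\ln k+o(1).
\]
We have $5-2\sqrt5=0.527\ldots>\frac12$ and $t=O(\sqrt{k\ln k})$. Hence $(t+1)R<\frac12$ for all large $k$, uniformly in $n$. By \eqref{lost} and \eqref{gained},
\[
|\SD(\A)|>|\SD(\St_1)|=\Sigma(n,k),
\]
which proves Theorem~\ref{sharp}. \qed

\end{document}
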